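\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Hilbert}{\mathcal{H}}
\newcommand{\Fock}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\Prec}{P_{\mathrm{rec}}}

\title[Decoherent histories for random block Hamiltonians]{Decoherent Histories and the Entropy Cost of Records for Random Block Hamiltonians}
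\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive a classical stochastic evolution of macro states from the Schr\"odinger equation for weakly coupled random block Hamiltonians with doubly stochastic variances. The dimensions of the macro spaces may differ exponentially. For a typical fixed Hamiltonian, the Born weights of entire histories are close in total variation to the law of a jump process that is Markovian given the energy, and the second law holds along histories. Our main result is a sharp criterion for these histories to leave records in the closed system: at every stage, the information in the history must be smaller than the current Boltzmann entropy minus the initial von Neumann entropy. For pure states this locates the transition from decoherence to recoherence.
\end{abstract}

\maketitle

{\footnotesize\noindent Keywords: Quantum dynamics, decoherent histories, master equation, second law, Wigner type matrix\\
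MSC Classes: 60B20, 82C10}

\section{Introduction}

Let $H$ be the Hamiltonian of an isolated quantum system on $\Hilbert=\C^N$, and let $\psi_t=\ee^{-\ii tH}\psi_0$. In von Neumann's description of such a system \cite{vN}, the macro states $\nu$ label the summands of an orthogonal decomposition
\[
\Hilbert=\bigoplus_{\nu=1}^K\Hilbert_\nu .
\]
We write $P_\nu$ for the projection onto $\Hilbert_\nu$ and $d_\nu$ for its rank. The Boltzmann entropy of $\nu$ is $S_B(\nu)=\log d_\nu$. Erd\H{o}s, Henheik and Vogel \cite{EHV} computed the weights $\|P_\nu\psi_t\|^2$ for random Hamiltonians with two or three weakly coupled blocks, and showed that they relax on a time scale set by the coupling.

One would like to conclude that the system passes through a sequence of macro states on its way to equilibrium. Weights at single times cannot justify this, because different sequences might interfere. The relevant objects are the \emph{histories} $x=(x_1,\dots,x_L)$ at times $t_1<\dots<t_L$ and their \emph{branches}
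\begin{equation}\label{eq:branches}
\Psi_x:=\mathcal C_x\psi_0,\qquad
\mathcal C_x:=P_{x_L}\ee^{-\ii(t_L-t_{L-1})H}\cdots P_{x_1}\ee^{-\ii t_1H}.
\end{equation}
They satisfy $\sum_x\Psi_x=\psi_{t_L}$ and $\sum_x\|\Psi_x\|^2=1$. The histories \emph{decohere} if the branches are orthogonal. In that case a single observable at time $t_L$, called a \emph{record}, identifies the history \cite{Gri,GMH}. Van Kampen \cite{vK} argued that slow and coarse observables of an isolated system behave like a classical Markov process with detailed balance. On the other hand, a finite dimensional space holds only finitely many orthogonal branches, so decoherence cannot last forever. We determine the process and the point at which its records are lost, for a class of Hamiltonians extending that of \cite{EHV}.

Our first result (Theorem~\ref{thm:classical}) identifies the weights $\|\Psi_x\|^2$, in total variation, with the probabilities $p(x)$ of an explicit jump process. Together with the conserved energy, this process is Markovian and satisfies detailed balance with respect to $(d_\nu)$.

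Our second and main result (Theorems~\ref{thm:records} and~\ref{thm:branching}) concerns records. Suppose that the initial state $\rho$ is uniform on a subspace of dimension $r$ of a macro space, so that its von Neumann entropy is $\log r$. We show that, up to logarithmic corrections, the optimal probability of recovering the entire history from the final state equals the classical probability that
\begin{equation}\label{eq:criterion}
-\log p(x_1,\dots,x_k)\ \le\ S_B(x_k)-\log r\qquad\text{for all }k\le L .
\end{equation}
When \eqref{eq:criterion} holds with such a margin, the unobserved wave function splits into nearly orthogonal branches. When it fails for a pure state, the Gram matrix of the branches is almost as far from diagonal as possible, although its diagonal remains classical.

Our third result (Theorem~\ref{thm:second}) is the increase of $S_B$ proposed in \cite{GLTZ}. We prove it along histories, and also in the strong form for probability currents formulated by Igelspacher and Tumulka \cite{IT}.

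\medskip

The number of histories is exponential in $L$, and near the threshold \eqref{eq:criterion} their weights can be as small as $1/N$. Estimates with a small absolute error for each history are therefore insufficient. We instead construct a random linear map from a Fock space of words in the macro states to $\Hilbert$, by summing over self-avoiding paths. It approximately intertwines the two time evolutions, including all the projections. In the Fock space the history is written in the word, so that different branches have essentially disjoint supports. The main estimate, Lemma~\ref{lem:overlap}, describes how much of this orthogonality survives in $\Hilbert$. Its hypothesis compares each initial part of a word with the dimension of the macro space in which that part ends. This is the origin of \eqref{eq:criterion}.

Several ingredients have predecessors. Fock space models for matrices with a variance profile go back to Shlyakhtenko \cite{Shl}. Path expansions of high degree were developed in \cite{FS,EK}, and Erd\H{o}s and Knowles \cite{EK} found the mixture of speeds $\sqrt{4-E^2}$ in the one-time distribution for band matrices. Our intertwining map is close in spirit to the path-recording construction of Ma and Huang for Haar unitaries \cite{MH}. The record observable is a square root measurement \cite{HW}.

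\medskip

We now compare with earlier results on macro states. Dynamical typicality at single times was proved for general Hamiltonians in \cite{TTV}, without a formula for the weights. The formulas in \cite{EHV} concern single times, with $N\to\infty$ at fixed ratios $d_\nu/N$. The discussion of block-band matrices in \cite{IT} is based on them. Multi-time Markov limits are known for small systems coupled to infinite reservoirs \cite{Dum} and for Haar distributed evolutions \cite{FMP}. For isolated Hamiltonian systems, van Kampen's picture was supported by estimates and simulations in \cite{SWGW}, and decoherence in a random block model was observed numerically in \cite{SRS}. Other recent approaches, for many-body models, are \cite{PCRR,Gu}. Halliwell \cite{Hal} studied the relation between records and information, including mixed states. The work closest to our main result is that of Strasberg, Schindler, Wang and Winter \cite{SSWW}. They count reliable records under a pseudo-randomness ansatz for the branches, and they find recoherence of long histories numerically. We make no such ansatz. To our knowledge, a sharp threshold for records has not previously been derived from a time-independent Hamiltonian.

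\medskip

Section~\ref{sec:main} contains the model and the results. The classical limit is proved in Section~\ref{sec:classical}, the results on records in Section~\ref{sec:records}, and the second law in Section~\ref{sec:second}. Two elementary computations are deferred to Appendix~\ref{app}.

\subsection*{Notations}
We write $[K]=\{1,\dots,K\}$, $a^\pm=\max\{\pm a,0\}$, and $\mathbb S(\mathcal V)$ for the unit sphere of $\mathcal V$. Standard basis vectors are denoted by $e_i$. The symbol $\|\cdot\|_1$ stands for the $\ell^1$ norm or the trace norm. Expectation over $H$ is $\E$, while $\bP$ and $\bE$ refer to auxiliary classical processes. Initial states are deterministic. Constants $C$ depend only on the moment bound $\kappa$ below.

\section{Main Results}\label{sec:main}

\subsection{The model}
Partition $[N]$ into sets $I_\nu$ of size $d_\nu$, let $\Hilbert_\nu=\C^{I_\nu}$, and put $d:=\min_\nu d_\nu$.

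\begin{assumption}[Weakly coupled block model]\label{ass}
Let $\lambda\in(0,1)$, and let $Q$ be a $K\times K$ stochastic matrix with
\begin{equation}\label{eq:Q}
d_\nu Q_{\nu\nu'}=d_{\nu'}Q_{\nu'\nu},\qquad Q_{\nu\nu}\ge1-\lambda .
\end{equation}
The entries of $H$ are
\[
h_{ij}=(Q_{\nu\nu'}/d_{\nu'})^{1/2}\,\xi_{ij},\qquad i\in I_\nu,\ j\in I_{\nu'},
\]
where the $\xi_{ij}=\overline{\xi_{ji}}$ are independent for $i\le j$ and satisfy $\E\xi_{ij}=0$, $\E|\xi_{ij}|^2=1$ and $\E|\xi_{ij}|^4\le\kappa$. We fix a number $T$ such that
\[
T\ge\max\{2,K,1/\lambda\},\qquad d\ge T^{40}.
\]
\end{assumption}

Thus the variance matrix is any doubly stochastic matrix that is constant on blocks and has mass at most $\lambda$ per row outside the diagonal blocks. Both variance profiles analyzed in \cite{EHV} are of this form. There is no condition on the ratios $d_\nu/d_{\nu'}$.

Fix an initial macro state $\mu$ and times $1\le t_1<\dots<t_L\le T$. Our error parameter is
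\begin{equation}\label{eq:eps}
\varepsilon:=L^{5/2}\lambda^{1/2}t_L^{1/4}.
\end{equation}
On the relaxation scale $t_L=\tau/\lambda$ it equals $(L^{10}\tau\lambda)^{1/4}$.

The classical process is defined as follows. Draw an energy $E$ from the semicircle density $(2\pi)^{-1}\sqrt{4-E^2}$ on $[-2,2]$. Given $E$, let $(X_t)_{t\ge0}$ be the Markov jump process on $[K]$ with $X_0=\mu$ and generator
\begin{equation}\label{eq:generator}
v\,(Q-1),\qquad v:=\sqrt{4-E^2}.
\end{equation}
These are the rates given by Fermi's golden rule. Put $X=(X_{t_1},\dots,X_{t_L})$ and $p(x)=\bP(X=x)$. We write $p(x_{\le k})$ and $p(x_{<k})$ for the marginal probabilities of the initial parts of $x$, with the conventions $x_0=\mu$ and $p(x_{\le0})=1$.

\subsection{Results}
Assumption~\ref{ass} is in force throughout.

\begin{thm}[Classical limit of histories]\label{thm:classical}
For every $\psi_0\in\mathbb S(\Hilbert_\mu)$ and $s\in[0,T]$,
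\begin{equation}\label{eq:classical}
\E\sum_{x\in[K]^L}\Bigl|\langle\Psi_x|\ee^{-\ii sH}|\Psi_x\rangle-\bE\bigl[\ee^{-\ii sE}\mathbf 1(X=x)\bigr]\Bigr|\le C\varepsilon .
\end{equation}
In particular, $\E\sum_x\bigl|\|\Psi_x\|^2-p(x)\bigr|\le C\varepsilon$.
\end{thm}

The absolute values are inside the expectation, so this is a statement about a typical individual $H$. The parameter $s$ identifies $E$ with the energy of the system.

Now let $\mathcal V\subset\Hilbert_\mu$ be a deterministic subspace of dimension $r\ge1$, and let $\rho$ be the projection onto $\mathcal V$ divided by $r$. The optimal probability of recovering the history from the final state is
\begin{equation}\label{eq:Prec}
\Prec:=\max\Bigl\{\sum_x\tr(R_x\mathcal C_x\rho\,\mathcal C_x^*)\ :\ R_x\ge0,\ \sum_xR_x\le1\Bigr\}.
\end{equation}
The measurement $(R_x)$ may depend on $H$. Define the \emph{entropy margin} of a history and a tolerance by
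\begin{equation}\label{eq:margin}
\Xi(x):=\min_{0\le k\le L}\bigl(S_B(x_k)-\log r+\log p(x_{\le k})\bigr),\qquad \Delta:=42\log T .
\end{equation}
Under $\bP$ we abbreviate $\Xi=\Xi(X)$.

\begin{thm}[Sharp criterion for records]\label{thm:records}
There is a random variable $\mathcal E\ge0$ with $\E\mathcal E\le C\varepsilon$ such that
\[
\bP(\Xi\ge\Delta)-\mathcal E\ \le\ \Prec\ \le\ \bP(\Xi\ge-\Delta)+\mathcal E .
\]
\end{thm}

\begin{thm}[Branching and recoherence]\label{thm:branching}
\leavevmode
\begin{enumerate}
\item[(i)] There are mutually orthogonal projections $R_x$, depending on $H$, $\mathcal V$ and the times, such that for every $\psi_0\in\mathbb S(\mathcal V)$,
\[
\E\sum_x\|R_x\psi_{t_L}-\Psi_x\|^2\le C\bigl(\varepsilon+\bP(\Xi<\Delta)\bigr).
\]
\item[(ii)] Let $\psi_0\in\mathbb S(\Hilbert_\mu)$ and take $r=1$ in \eqref{eq:margin}. The decoherence functional $\mathfrak D_{xy}:=\langle\Psi_y|\Psi_x\rangle$ satisfies
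\[
1-\sqrt{\bP(\Xi\ge-\Delta)+C\varepsilon}\ \le\ \tfrac12\E\|\mathfrak D-\diag\mathfrak D\|_1\ \le\ C\sqrt{\varepsilon+\bP(\Xi<\Delta)} .
\]
\end{enumerate}
\end{thm}

For the last theorem, let $\mathcal J_{\nu\nu'}(t):=2\IM\langle\psi_t|P_\nu HP_{\nu'}|\psi_t\rangle$ be the net probability current from $\nu'$ to $\nu$.

\begin{thm}[Second law]\label{thm:second}
Let $\psi_0\in\mathbb S(\Hilbert_\mu)$ and $\sigma>0$.
\begin{enumerate}
\item[(i)] The histories with $S_B(x_l)<S_B(x_k)-\sigma$ for some $0\le k<l\le L$ have expected total Born weight at most $KL^2\ee^{-\sigma}+C\varepsilon$.
\item[(ii)] With probability at least $1-CT^{-1/2}$, for all $t\in[0,T]$,
\[
\int_0^t\sum_{\nu,\nu':\,d_\nu\le\ee^{-\sigma}d_{\nu'}}\mathcal J_{\nu\nu'}(s)^+\,\dd s\le2K\lambda t\,\ee^{-\sigma}+C\bigl(\lambda^2t+\lambda\log(2+t)+T^{-1/2}\bigr).
\]
\end{enumerate}
\end{thm}

\subsection{Discussion}
For a system of $n$ particles one should think of entropies $S_B(\nu)$ of order $n$, with $K$, $1/\lambda$ and $T$ powers of $n$. Then $\Delta=O(\log n)$, so Theorem~\ref{thm:records} determines an extensive threshold up to a logarithm. The simplest case can be evaluated completely.

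\begin{cor}[Lifetime of records]\label{cor}
Fix $K\ge2$, numbers $\tau,\ell>0$, and an irreducible Markov generator $\mathcal L$ on $[K]$ with exit rates at most one. Let $N\to\infty$ with $Q=1+\lambda\mathcal L$ and
\[
\lambda=(\log N)^{-12},\qquad t_k=k\tau/\lambda,\qquad L=\lfloor\ell\log N\rfloor,\qquad r=1 .
\]
Let $\mathfrak h(E)$ be the entropy rate of the Markov chain with transition matrix $\exp(\tau\sqrt{4-E^2}\,\mathcal L)$. Then $\Prec\to\bP(\ell\,\mathfrak h(E)<1)$ in probability.
\end{cor}

The general criterion has two further consequences. First, it involves all intermediate times. Once the history carries more information than the current macro space can hold, a later increase of entropy does not restore the record. Second, the initial state enters only through $\log r$. If $r$ is close to $d_\mu$ on the exponential scale, the right side of \eqref{eq:criterion} is the Boltzmann entropy produced since time zero. A record that works for all these initial states can then store as much information as the entropy produced, and no more.

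The energy cannot be dropped from the Markov property. For the two-block model of \cite{EHV} with $\mu=1$, formula \eqref{eq:generator} gives $\bP(X_t=2)=\frac{d_2}{N}(1-\bE\,\ee^{-\lambda vt})$, and $\bE\,\ee^{-\lambda vt}\sim1/(\pi(\lambda t)^3)$ as $\lambda t\to\infty$. The power law found there is thus a mixture of exponentials. For the three-block model we can take $\ee^{-\sigma}=\lambda$ in Theorem~\ref{thm:second}(ii). The total backward flow then tends to zero for $t\ll\lambda^{-2}$, which is far beyond the relaxation time.

We also note what is not proved. The model is mean-field inside each block, and it does not include the deterministic diagonal blocks simulated in \cite{SRS}. The times are bounded by a small power of $d$. The error $\varepsilon$ is polynomial in the coupling, so we do not obtain the exponential suppression of interference conjectured in \cite{SRS}. Finally, nothing is claimed inside the window $|\Xi|\le\Delta$. In particular, the lower bound on $\Prec$ requires $r\le\ee^{-\Delta}d_\mu$.

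\section{Classical limit: Proof of Theorem \ref{thm:classical}}\label{sec:classical}

Put $\varepsilon_0:=\varepsilon/L$ and note that $\varepsilon_0^2\ge\lambda\ge1/T$. All our theorems are trivial for bounded $T$, so we assume that $T$ is large in terms of $\kappa$. In statements involving $\varepsilon$ we may also assume $\varepsilon\le1$, which implies $L\le T$.

\subsection{Reduction to a space of words}
Let $(Y_n)_{n\ge0}$ be the discrete time Markov chain with transition matrix $Q$ and $Y_0=\mu$, independent of $E$. A \emph{word} of length $|w|=n$ is a string $w=(w_0,\dots,w_n)$ with
\[
\pi(w):=\bP\bigl((Y_0,\dots,Y_n)=w\bigr)>0 .
\]
Let $\Fock$ be the $\ell^2$ space over all words, and let $\Omega=e_{(\mu)}$. Functions on words are extended by zero to other strings. Define
\[
Ae_w:=\sum_\nu\sqrt{Q_{w_n\nu}}\;e_{w\nu},\qquad \widehat H:=A+A^*,\qquad \widehat n\,e_w:=|w|e_w ,
\]
and let $\widehat P_\nu$ project onto the words ending in $\nu$. The operator $A$ is an isometry. Hence $\widehat H$ acts on the orthonormal vectors $A^n\Omega$ as the adjacency matrix of a half-line, and
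\begin{equation}\label{eq:free}
F_t:=\ee^{-\ii t\widehat H}\Omega,\qquad F_t(w)=\alpha_{|w|}(t)\sqrt{\pi(w)},
\end{equation}
where, by reflection,
\[
\alpha_n=b_n-b_{n+2},\qquad b_n(t)=\frac1{2\pi}\int_{-\pi}^{\pi}\ee^{\ii n\theta-2\ii t\cos\theta}\,\dd\theta=(-\ii)^nJ_n(2t).
\]
We have $\alpha_{-1}=0$ and $\sum_{n\ge0}|\alpha_n|^2=\sum_{n\in\mathbb Z}|b_n|^2=1$. Integration by parts gives $b_{n+1}-b_{n-1}=-\ii nb_n/t$. Therefore
\begin{equation}\label{eq:alpha}
\ii\dot\alpha_n=\alpha_{n-1}+\alpha_{n+1},\qquad
\alpha_{n+1}-\alpha_{n-1}=-\frac{\ii n}{t}\alpha_n+\frac{2\ii}{t}b_{n+2}.
\end{equation}
Let $M:=\lceil8T\rceil$, and let $\Fock_M$ be spanned by the words of length at most $M$. The bound $|J_n(2t)|\le t^n/n!$ gives
\begin{equation}\label{eq:tail}
\sum_{n\ge M}|\alpha_n(t)|^2\le C\ee^{-T},\qquad 0\le t\le2T .
\end{equation}

A \emph{path} is a sequence $\gamma=(i_0,\dots,i_n)$ of \emph{distinct} indices in $[N]$. Let $w(\gamma)$ be the string of their macro states, and let $\xi_\gamma=\xi_{i_ni_{n-1}}\cdots\xi_{i_1i_0}$. For $\psi\in\Hilbert_\mu$ and finitely supported $f\in\Fock$, define the random vector
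\begin{equation}\label{eq:Gamma}
\Gamma_\psi f:=\sum_\gamma c(\gamma)\,\xi_\gamma\,e_{i_n},\qquad
c(\gamma):=\psi(i_0)\,f(w(\gamma))\prod_{k=1}^nd_{w_k(\gamma)}^{-1/2}.
\end{equation}
It is linear in $\psi$ and in $f$, and $P_\nu\Gamma_\psi=\Gamma_\psi\widehat P_\nu$. For $t\ge t_L$, put $\Psi_x(t):=\ee^{-\ii(t-t_L)H}\Psi_x$. Define $f_x(t)\in\Fock$ in the same way, with $H,P_\nu,\psi_0$ replaced by $\widehat H,\widehat P_\nu,\Omega$.

The proof rests on four lemmas.

\begin{lemma}[Intertwining]\label{lem:inter}
Let $\psi_0\in\mathbb S(\Hilbert_\mu)$ and $\Gamma=\Gamma_{\psi_0}$. Then $\Gamma$ extends to $\Fock$ with $\E\|\Gamma f\|^2\le\|f\|^2$, and
\begin{equation}\label{eq:inter}
\E\|(H\Gamma-\Gamma\widehat H)f\|^2\le Cd^{-1}\|(\widehat n+1)f\|^2 .
\end{equation}
For $t_L\le t\le2T$,
\begin{equation}\label{eq:interdyn}
\E\sum_x\|\Psi_x(t)-\Gamma f_x(t)\|^2\le CT^4/d .
\end{equation}
The same bound holds for $\E\|\psi_t-\Gamma F_t\|^2$ when $0\le t\le2T$.
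\end{lemma}

For $t\ge t_L$, let $g_x(t)$ be the restriction of $F_t$ to the words $w$ with
\begin{equation}\label{eq:readout}
w_{\lfloor|w|t_k/t\rfloor}=x_k\qquad\text{for all }k\in[L].
\end{equation}
These vectors have disjoint supports, and their sum is $F_t$.

\begin{lemma}[The word contains the history]\label{lem:word}
For all $t\ge t_L$ we have $\sum_x\|f_x(t)-g_x(t)\|^2\le C\varepsilon_0^2$.
\end{lemma}

\begin{lemma}[Law of the history]\label{lem:law}
For all $s\ge0$,
\[
\sum_x\Bigl|\langle g_x(t_L)|g_x(t_L+s)\rangle-\bE\bigl[\ee^{-\ii sE}\mathbf 1(X=x)\bigr]\Bigr|\le C\varepsilon_0 .
\]
\end{lemma}

In the next lemma, $uc$ denotes the word $u$ followed by a possibly empty string $c$, and $d(u)$ is the dimension of the last letter of $u$.

\begin{lemma}[Overlaps]\label{lem:overlap}
Let $(\zeta_a)$ be unit vectors in $\Fock_M$ with disjoint supports. Suppose that there are $\beta>0$ and a function $\varpi\ge0$ on words, with $\sum_{|u|=m}\varpi(u)\le1$ for every $m$, such that
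\begin{equation}\label{eq:prefix}
\sum_c|\zeta_a(uc)|^2\le\beta\,d(u)\,\varpi(u)\qquad\text{for all }a\text{ and }u .
\end{equation}
Let $\phi_1,\dots,\phi_r\in\Hilbert_\mu$ be orthonormal. Then, for $\psi\in\mathbb S(\Hilbert_\mu)$ and $f\in\Fock_M$,
\[
\E\sum_{a,b}\bigl|\langle\Gamma_{\phi_b}\zeta_a|\Gamma_\psi f\rangle-\langle\phi_b|\psi\rangle\langle\zeta_a|f\rangle\bigr|^2\le C\Bigl(\frac{T^2}{d}+r\beta T^{32}\Bigr)\|f\|^2 .
\]
\end{lemma}

Consider the special case of a single vector $g\in\Fock_M$ whose support contains only letters of dimension at least $d_*$. After normalizing $g$, condition \eqref{eq:prefix} holds with $\varpi(u)=\sum_c|g(uc)|^2$ and $\beta=1/d_*$. Thus
\begin{equation}\label{eq:single}
\E\sum_b\bigl|\langle\Gamma_{\phi_b}g|\Gamma_\psi f\rangle-\langle\phi_b|\psi\rangle\langle g|f\rangle\bigr|^2\le C\Bigl(\frac{T^2}d+\frac{rT^{32}}{d_*}\Bigr)\|f\|^2\|g\|^2 .
\end{equation}
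Taking $r=1$ and $d_*=d$, we get for all $f,g\in\Fock_M$ that
\begin{equation}\label{eq:JL}
\E\bigl|\langle\Gamma_\psi g|\Gamma_\psi f\rangle-\langle g|f\rangle\bigr|\le CT^{-4}\|f\|\|g\| .
\end{equation}

We can now prove the theorem. Let $g_x^M(t)$ be the projection of $g_x(t)$ onto $\Fock_M$. Lemmas~\ref{lem:inter} and~\ref{lem:word} and \eqref{eq:tail} give
\begin{equation}\label{eq:approx}
\E\sum_x\|\Psi_x(t)-\Gamma_{\psi_0}g^M_x(t)\|^2\le C\varepsilon_0^2,\qquad t_L\le t\le2T .
\end{equation}
By Cauchy--Schwarz, replacing $\langle\Psi_x(t_L)|\Psi_x(t_L+s)\rangle$ by $\langle\Gamma_{\psi_0}g_x^M(t_L)|\Gamma_{\psi_0}g_x^M(t_L+s)\rangle$ changes the left side of \eqref{eq:classical} by at most $C\varepsilon_0$. By \eqref{eq:JL}, removing $\Gamma_{\psi_0}$ costs at most
\[
CT^{-4}\sum_x\|g_x(t_L)\|\,\|g_x(t_L+s)\|\le CT^{-4}.
\]
Now \eqref{eq:tail} and Lemma~\ref{lem:law} give \eqref{eq:classical}, even with $\varepsilon_0$ in place of $\varepsilon$. \qed

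\medskip
It remains to prove the lemmas. Lemma~\ref{lem:law} is deduced from Lemma~\ref{lem:word} in Appendix~\ref{app}.

\subsection{Proof of Lemma \ref{lem:inter}}
An \emph{edge} is an unordered pair of indices, possibly equal. Consider products $\prod_{e\in D}\eta_e$ over edge sets $D$, where each $\eta_e$ is a centered function of $\xi_e$. By independence, products with different edge sets are orthogonal in $L^2$. A path is determined by its edge set and its last index. Therefore the random vectors $\xi_\gamma e_{i_n}$ are orthonormal. Since
\begin{equation}\label{eq:csum}
\sum_{\gamma:\,w(\gamma)=w}|c(\gamma)|^2\le|f(w)|^2,
\end{equation}
the map $\Gamma$ is a contraction.

Let $f$ be finitely supported. We split $H\Gamma f=\sum_{\gamma,j}c(\gamma)h_{ji_n}\xi_\gamma e_j$ into three parts.

(a) The terms with $j\notin\gamma$ sum exactly to $\Gamma Af$.

(b) The terms with $j=i_{n-1}$ contain the factor $|\xi_{i_ni_{n-1}}|^2$. Replace this factor by $1$ and sum over $i_n$. For a given word $w$ there are $d_{w_n}-m(w)$ choices of $i_n$, where $m(w)=\#\{k<n:w_k=w_n\}$. The result is $\Gamma A^*(f-\tilde f)$ with $\tilde f(w)=m(w)f(w)/d_{w_n}$. Note that $\|\tilde f\|\le\|\widehat nf\|/d$.

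(c) What remains are the terms with $j=i_{n-1}$ and the factor $|\xi_{i_ni_{n-1}}|^2-1$, and the terms with $j\in\gamma\setminus\{i_{n-1}\}$. Each is $c(\gamma)e_j$ times a product as above, with edge set
\[
D=\{\text{edges of }\gamma\}\cup\bigl\{\{i_n,j\}\bigr\}
\]
and second moment at most $\kappa/d$. A given pair $(D,j)$ arises from at most six paths. Indeed, $\{i_n,j\}$ is one of at most three edges of $D$ at $j$, and the edge set of $\gamma$ is $D$ with or without this edge. Each path has $n+1$ choices of $j$. By \eqref{eq:csum}, this part has second moment at most $6\kappa d^{-1}\sum_w(|w|+1)|f(w)|^2$.

This proves \eqref{eq:inter} for finitely supported $f$. It extends to the domain of $\widehat n$ by approximation, along a subsequence that converges almost surely.

Since $[\widehat n,\widehat H]=A-A^*$, we have
\[
\|(\widehat n+1)\ee^{-\ii t\widehat H}f\|\le\|(\widehat n+1)f\|+2t\|f\| .
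\]
We insert this and \eqref{eq:inter} into Duhamel's formula
\[
\ee^{-\ii tH}\Gamma f-\Gamma\ee^{-\ii t\widehat H}f=-\ii\int_0^t\ee^{-\ii(t-s)H}(H\Gamma-\Gamma\widehat H)\ee^{-\ii s\widehat H}f\,\dd s .
\]
All these bounds hold equally for finite families of vectors with the $\ell^2$ sum norm. At each time $t_k$, the family of branches is refined by the isometry $\phi\mapsto(P_\nu\phi)_\nu$, respectively $f\mapsto(\widehat P_\nu f)_\nu$. These isometries are intertwined exactly by $\Gamma$, and the second commutes with $\widehat n$. The total error in $L^2$ is therefore at most $Cd^{-1/2}\int_0^t(1+2s)\,\dd s$, whether or not projections are inserted. \qed

\subsection{Proof of Lemma \ref{lem:word}}
Fix $k\in[L]$. Write an element $f$ of $\Fock\otimes\ell^2([K]^k)$ as $f(w)=\sqrt{\pi(w)}\,\varphi_{|w|}(w)$. This identifies it with a sequence $(\varphi_n)_{n\ge0}$ of $\ell^2([K]^k)$-valued random variables, where $\varphi_n$ is a function of $Y_0,\dots,Y_n$. In this representation $\|f\|^2=\sum_n\bE|\varphi_n|^2$ and
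\begin{equation}\label{eq:adapted}
(\widehat H\varphi)_n=\varphi_{n-1}+\bE[\varphi_{n+1}\mid Y_0,\dots,Y_n],\qquad\varphi_{-1}:=0 .
\end{equation}
Set $Y_m=\mu$ for $m<0$. For $y\in\R$ and $t\ge t_k$, define
\[
\chi(y):=e_{(Y_{\lfloor yt_1\rfloor},\dots,Y_{\lfloor yt_k\rfloor})},\qquad G^k(t):=\bigl(\alpha_n(t)\chi(n/t)\bigr)_{n\ge0}.
\]
We claim that, for all $t\ge t_k$,
\begin{equation}\label{eq:stage}
\|\ee^{-\ii(t-t_k)\widehat H}G^k(t_k)-G^k(t)\|\le C\delta_k,\qquad\delta_k:=(k\lambda)^{1/2}t_k^{1/4}.
\end{equation}
This implies the lemma. Indeed, put $G^0(t)=F_t$. Applying the projections at time $t_{k}$ appends the last letter $Y_n$ to the history, which turns $G^{k-1}(t_k)$ exactly into $G^k(t_k)$. Moreover, $G^L(t)=\sum_xg_x(t)\otimes e_x$ and $\sum_k\delta_k\le\varepsilon_0$.

To prove \eqref{eq:stage}, let $\eta=t_k^{-1/2}$. By \eqref{eq:Q},
\begin{equation}\label{eq:lazy}
\bP(Y_m\ne Y_{m'})\le\lambda|m-m'| .
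\end{equation}
Hence $\bE|\chi(y)-\chi(y')|^2\le2k\lambda(2\eta t_k+1)\le6\delta_k^2$ whenever $|y-y'|\le2\eta$. Choose a smooth probability density $\omega$ supported in $[1,2]$, and put
\[
\tilde\chi(y):=\int\chi(y-\eta u)\,\omega(u)\,\dd u .
\]
The derivatives of $\omega$ integrate to zero. In the $L^2(\bP)$ norm we therefore have, uniformly in $y$,
\begin{equation}\label{eq:smooth}
\|\tilde\chi(y)-\chi(y)\|+\eta\|\tilde\chi'(y)\|+\eta^2\|\tilde\chi''(y)\|\le C\delta_k .
\end{equation}
Let $\widetilde G_n(t)=\alpha_n(t)\tilde\chi(n/t)$. For $t\ge t_k$ we have $((n+1)/t-\eta)t_k\le n$. Thus $\widetilde G_{n+1}$ depends only on $Y_0,\dots,Y_n$, and the conditional expectation in \eqref{eq:adapted} leaves it unchanged. Taylor's formula and the first identity in \eqref{eq:alpha} give
\[
\bigl((\ii\partial_t-\widehat H)\widetilde G\bigr)_n=-\frac1t\Bigl(\frac{\ii n}t\alpha_n+\alpha_{n+1}-\alpha_{n-1}\Bigr)\tilde\chi'(n/t)+O\Bigl(\frac{\delta_k(|\alpha_{n-1}|+|\alpha_{n+1}|)}{\eta^2t^2}\Bigr).
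\]
By the second identity in \eqref{eq:alpha}, the first bracket on the right equals $2\ii b_{n+2}/t$. So $\|(\ii\partial_t-\widehat H)\widetilde G\|\le C\delta_kt_k/t^2$, and the integral of this over $[t_k,\infty)$ is $C\delta_k$. Duhamel's formula and \eqref{eq:smooth} yield \eqref{eq:stage}. \qed

\subsection{Proof of Lemma \ref{lem:overlap}}
By \eqref{eq:Gamma}, the overlap $\langle\Gamma_{\phi_b}\zeta_a|\Gamma_\psi f\rangle$ is a sum over pairs of paths with the same last index. We split it as $D_{ab}+O_{ab}$, according to whether the two paths are equal or different.

\smallskip\noindent\emph{Step 1: Equal paths.}
We have $D_{ab}=\sum_w\overline{\zeta_a(w)}f(w)\langle\phi_b|Z_w\psi\rangle$, where $Z_w$ is the diagonal matrix on $\Hilbert_\mu$ with entries
\[
Z_w(i)=\prod_{k=1}^{|w|}d_{w_k}^{-1}\sum_{\gamma:\ i_0=i,\ w(\gamma)=w}|\xi_\gamma|^2 .
\]
Regard this as an average over independent uniform indices $i_k\in I_{w_k}$. They produce a repetition with probability at most $M^2/d$, so $\E Z_w(i)\ge1-M^2/d$. For two paths, each common edge contributes a factor at most $\kappa$ to $\E|\xi_\gamma|^2|\xi_{\gamma'}|^2$, and the number of common edges is at most $\#\{k\ge1:i_k'\in\gamma\}$. Hence $\E Z_w(i)^2\le(1+\kappa(M+1)/d)^M$. It follows that $\E\|(Z_w-1)\psi\|^2\le CT^2/d$. Bessel's inequality in $b$ and Minkowski's inequality give
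\[
\E\sum_{a,b}\bigl|D_{ab}-\langle\phi_b|\psi\rangle\langle\zeta_a|f\rangle\bigr|^2\le\frac{CT^2}d\sum_a\Bigl(\sum_w|\zeta_a(w)f(w)|\Bigr)^2\le\frac{CT^2}d\|f\|^2 .
\]
The last step uses the disjointness of the supports. It remains to show, for each fixed $b$, that
\begin{equation}\label{eq:off}
\sum_a\E|O_{ab}|^2\le C\beta T^{32}\|f\|^2 .
\end{equation}

\smallskip\noindent\emph{Step 2: Patterns.}
The expectation $\E|O_{ab}|^2$ is a sum over four paths. The paths $\gamma^1\ne\gamma^2$ have the same last index, and so do $\gamma^3\ne\gamma^4$. The paths $\gamma^1,\gamma^4$ carry the coefficients of $(\psi,f)$, and $\gamma^2,\gamma^3$ carry those of $(\phi_b,\zeta_a)$. Only quadruples in which every edge lies on at least two paths contribute.

Call $(j,k)$ the $k$th \emph{slot} of $\gamma^j$, and call it \emph{initial} if $k=0$. The \emph{pattern} of a contributing quadruple consists of the four lengths and the partition of the slots into classes carrying the same index. We call these classes \emph{vertices}. A vertex contains at most one slot of each path. It contains at least two slots, because it lies on an edge or is a common last index. Call it \emph{light} if it has two slots and \emph{heavy} otherwise.

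There are at most $(CT)^{8q+8}$ patterns with $q$ heavy vertices. To see this, first choose the lengths and the heavy vertices, in at most $(M+2)^{4+4q}$ ways. The remaining slots form at most $4(q+1)$ runs of consecutive light slots. Suppose that $(j,k)$ is light with partner $(j',k')$. The next edge of $\gamma^j$ must lie on $\gamma^{j'}$, so $(j,k+1)$ is in the same vertex as $(j',k'\pm1)$. The sign is constant along a run, because $\gamma^j$ does not repeat an index. The partners of a run are thus determined by one slot and one sign, which gives at most $8(M+1)$ choices per run. The count follows.

An edge lying on at least three paths joins two heavy vertices, so there are at most $4q$ such edges. The expectation of the product of the $\xi$'s is therefore at most $\kappa^{4q}$ in absolute value.

\smallskip\noindent\emph{Step 3: Two distinguished vertices.}
Consider the maximal common final segment of $\gamma^1$ and $\gamma^2$. As the paths differ, at least one of them enters this segment through an edge. By maximality and self-avoidance, this edge does not lie on the other path. It must then lie on $\gamma^3$ or $\gamma^4$, so the first vertex of the segment is heavy. Let $z$ be the \emph{last} heavy vertex of the segment. It lies on both $\gamma^1$ and $\gamma^2$, and it is initial for at most one of them. Define $z'$ in the same way from $\gamma^3$ and $\gamma^4$.

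Fix the pattern and assign a letter $\nu$ to every vertex. We sum the absolute values of the coefficients over the indices, dropping the requirement that different vertices get different indices. A vertex with letter $\nu$ and $m$ slots, of which $\iota$ are initial, carries $d_\nu^{-(m-\iota)/2}$ times $\iota$ factors $|\psi(i)|$ or $|\phi_b(i)|$. By Cauchy--Schwarz, its sum over $i\in I_\nu$ is at most
\[
d_\nu^{-(m-\max\{\iota,2\})/2}\le1 .
\]
For a heavy vertex this is at most $d_\nu^{-1/2}$, unless all its slots are initial. There is at most one such exception, and it is neither $z$ nor $z'$. If $z=z'$, then $m=4$ and $\iota\le2$, so this vertex contributes $d_\nu^{-1}$.

Cut the four words just after $z$ and $z'$:
\[
w^1=u^1c,\qquad w^2=u^2c,\qquad w^3=u^3c',\qquad w^4=u^4c' .
\]
In all cases, the sum over the indices is bounded by
\begin{equation}\label{eq:indexsum}
d^{-(q-3)^+/2}\ \frac{|f(u^1c)\,\zeta_a(u^2c)\,\zeta_a(u^3c')\,f(u^4c')|}{\sqrt{d(u^2)\,d(u^3)}} .
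\end{equation}

\smallskip\noindent\emph{Step 4: The sum over letters.}
The vertices of $c$ and $c'$ are light and occur nowhere else, so their letters can be summed freely. Put $\bar f(u):=(\sum_c|f(uc)|^2)^{1/2}$. By Cauchy--Schwarz, \eqref{eq:prefix}, and the disjointness of the supports,
\begin{align*}
\sum_a\Bigl(\sum_c|f(u^1c)\zeta_a(u^2c)|\Bigr)^2
&\le\beta\,d(u^2)\varpi(u^2)\sum_a\ \sum_{c:\ \zeta_a(u^2c)\ne0}|f(u^1c)|^2\\
&\le\beta\,d(u^2)\varpi(u^2)\bar f(u^1)^2 .
\end{align*}
The same holds for the other pair. After Cauchy--Schwarz in $a$, the sum of the fraction in \eqref{eq:indexsum} over $a$, $c$ and $c'$ is thus at most
\begin{equation}\label{eq:four}
\beta\,\bar f(u^1)\sqrt{\varpi(u^2)}\sqrt{\varpi(u^3)}\,\bar f(u^4).
\end{equation}
Every remaining letter is an argument of at least two of these four factors. A sum of a product of two or more nonnegative sequences is at most the product of their $\ell^2$ norms. Applying this to one letter at a time (compare \cite{Fin}), we bound the sum of \eqref{eq:four} by $\beta$ times the product of the four $\ell^2$ norms. Since the lengths of the $u^j$ are fixed, this is at most $\beta\|f\|^2$.

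Finally, we sum over the patterns. Since $\sqrt d\ge T^{20}$ and $T$ is large,
\[
\sum_a\E|O_{ab}|^2\le\beta\|f\|^2\sum_{q\ge1}\kappa^{4q}(CT)^{8q+8}d^{-(q-3)^+/2}\le C\beta T^{32}\|f\|^2 .
\]
This is \eqref{eq:off}. \qed

\section{Records: Proof of Theorems \ref{thm:records} and \ref{thm:branching}}\label{sec:records}

Let $\phi_1,\dots,\phi_r$ be an orthonormal basis of $\mathcal V$. If a stochastic matrix $W$ is reversible with respect to $(d_\nu)$, then
\begin{equation}\label{eq:rev}
W_{\nu\nu'}=W_{\nu'\nu}\,d_{\nu'}/d_\nu\le d_{\nu'}/d_\nu .
\end{equation}
Call a word $w$ \emph{regular} if $d_{w_m}\ge T^{-5}d_{w_l}$ for all $l\le m$. Applying \eqref{eq:rev} to the powers of $Q$, we get for $n\le M$ that
\begin{equation}\label{eq:irreg}
\bP\bigl((Y_0,\dots,Y_n)\text{ is not regular}\bigr)\le M^2KT^{-5}\le CT^{-2}.
\end{equation}

\subsection{Construction of the record}
Write $g_x=g_x(t_L)$ and $\mathsf G=\{x:\Xi(x)\ge\Delta\}$. For a given length $n$, put $\ell_k=\lfloor nt_k/t_L\rfloor$ and $\ell_0=0$. The \emph{history of a word} $w$ of length $n$ is $(w_{\ell_1},\dots,w_{\ell_L})$, in agreement with \eqref{eq:readout}. Let $p_n$ be the law of the history of $(Y_0,\dots,Y_n)$. Call $(n,x)$ \emph{good} if $n\le M$, $x\in\mathsf G$, and
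\begin{enumerate}
\item[(a)] $p_n(x_{\le k})\ge T^{-3}p(x_{<k})$ for every $k\in[L]$;
\item[(b)] conditionally on having history $x$, the word $(Y_0,\dots,Y_n)$ is regular with probability at least $1/2$.
\end{enumerate}
For each $n\le M$, the $p_n$-probability that (a) fails is at most $LKT^{-3}\le1/T$. By \eqref{eq:irreg}, the probability that (b) fails is at most $CT^{-2}$. Let $\tilde g_x$ be the restriction of $g_x$ to the regular words $w$ for which $(|w|,x)$ is good. Then $\tilde g_x=0$ for $x\notin\mathsf G$. By \eqref{eq:free}, \eqref{eq:tail} and Lemma~\ref{lem:law},
\begin{equation}\label{eq:goodmass}
\sum_{x\in\mathsf G}\|g_x-\tilde g_x\|^2\le C/T,\qquad\sum_x\|\tilde g_x\|^2\ge p(\mathsf G)-C\varepsilon_0 .
\end{equation}

For good $(n,x)$, let $\zeta_{n,x}$ be the normalized restriction of $\sqrt\pi$ to the regular words of length $n$ with history $x$. These unit vectors have disjoint supports. We verify \eqref{eq:prefix} for them.

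Let $u$ be an initial part, of length $m$, of a word in the support of $\zeta_{n,x}$. Let $k\ge1$ be minimal with $\ell_k\ge m$. By (b) and the Markov property at time $\ell_k$,
\[
\sum_c|\zeta_{n,x}(uc)|^2\le2\,\bP\bigl((Y_0,\dots,Y_m)=u\bigm|Y_{\ell_1}=x_1,\dots,Y_{\ell_k}=x_k\bigr)\le\frac{2\pi(u)}{p_n(x_{\le k})}.
\]
Since $\ell_{k-1}\le m$, the letter $x_{k-1}$ occurs in $u$. Using (a), then $x\in\mathsf G$, and then regularity, we find
\[
\frac1{p_n(x_{\le k})}\le\frac{T^3}{p(x_{<k})}\le\frac{T^3\ee^{-\Delta}d_{x_{k-1}}}r\le\frac{T^8\ee^{-\Delta}d(u)}r .
\]
Hence \eqref{eq:prefix} holds with $\varpi=\pi$ and $\beta=2T^{-34}/r$.

Let $\mathcal G$ be the span of the $\zeta_{n,x}$, and define the random linear map
\[
\Phi:\mathcal V\otimes\mathcal G\to\Hilbert,\qquad\Phi(\psi\otimes f):=\Gamma_\psi f .
\]
The vectors $\phi_b\otimes\zeta_{n,x}$ form an orthonormal basis of its domain. So Lemma~\ref{lem:overlap} says that, for $\psi\in\mathbb S(\mathcal V)$ and $f\in\mathcal G$,
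\[
\E\|(\Phi^*\Phi-1)(\psi\otimes f)\|^2\le CT^{-2}\|f\|^2 .
\]
A good pair has $p_n(x)\ge T^{39}r/N$, whence $r\dim\mathcal G\le(M+1)T^{-39}N\le N$. We can therefore choose a polar decomposition $\Phi=V(\Phi^*\Phi)^{1/2}$ in which $V$ is an isometry, measurably in $H$. Since $|\sqrt y-1|\le|y-1|$ for $y\ge0$,
\begin{equation}\label{eq:polar}
\E\|\Gamma_\psi f-V(\psi\otimes f)\|^2\le CT^{-2}\|f\|^2 .
\end{equation}
Let $\Pi_x$ be the projection in $\mathcal G$ onto the span of the $\zeta_{n,x}$ with the given $x$. The record projections are
\[
R_x:=V(1\otimes\Pi_x)V^* .
\]
They are mutually orthogonal, and they do not depend on the choice of $\psi_0\in\mathbb S(\mathcal V)$.

For such a $\psi_0$, put $\Theta_x:=V(\psi_0\otimes\tilde g_x)$. Since $\tilde g_x\in\Pi_x\mathcal G$, we have $R_x\Theta_y=\delta_{xy}\Theta_x$. Moreover, \eqref{eq:approx}, \eqref{eq:goodmass} and \eqref{eq:polar} give
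\begin{equation}\label{eq:Theta}
\E\sum_{x\in\mathsf G}\|\Psi_x-\Theta_x\|^2\le C\varepsilon_0^2 .
\end{equation}

\subsection{Proof of Theorem \ref{thm:records}}
\emph{Lower bound.} With the projections just constructed,
\[
\sum_x\|R_x\Psi_x\|^2\ge\sum_x\|\tilde g_x\|^2-2\Bigl(\sum_{x\in\mathsf G}\|\Psi_x-\Theta_x\|^2\Bigr)^{1/2}.
\]
We average this over $\psi_0=\phi_1,\dots,\phi_r$ and apply \eqref{eq:goodmass} and \eqref{eq:Theta}.

\smallskip
\emph{Upper bound.} Now let $(R_x)$ be any family admitted in \eqref{eq:Prec}. The histories with $\Xi(x)\ge-\Delta$ contribute at most their total Born weight. By Theorem~\ref{thm:classical}, this is $\bP(\Xi\ge-\Delta)$ up to an error of expectation $C\varepsilon$. Since $r\le d_\mu$, every other history has an initial part in one of the sets
\[
B_k:=\{y\in[K]^k:\ p(y)\,d_{y_k}<r\ee^{-\Delta}\},\qquad k\in[L].
\]
Fix $k$. We show that the histories with $x_{\le k}\in B_k$ contribute at most a random quantity that does not depend on $(R_x)$ and has expectation at most $C\varepsilon_0$. Summing over $k$ then finishes the proof.

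Write $x=(y,y')$ with $y\in[K]^k$, and factor $\mathcal C_x=\mathcal C'_{y'}\mathcal C_y$. Put
\[
\rho_y:=\mathcal C_y\rho\,\mathcal C_y^*,\qquad R'_y:=\sum_{y'}(\mathcal C'_{y'})^*R_{(y,y')}\mathcal C'_{y'} .
\]
Then $\sum_yR_y'\le\sum_{y'}(\mathcal C'_{y'})^*\mathcal C'_{y'}=1$, and the contribution in question is $\sum_{y\in B_k}\tr(R'_y\rho_y)$.

Apply Section~\ref{sec:classical} to the times $t_1,\dots,t_k$. Let $\hat g_y$ be the restriction of $g_y^M(t_k)$ to regular words, and put
\[
q_y:=\|\hat g_y\|^2,\qquad\hat\rho_y:=\frac1r\sum_b|\Gamma_{\phi_b}\hat g_y\rangle\langle\Gamma_{\phi_b}\hat g_y| .
\]
The operator $\hat\rho_y$ is supported in $\Hilbert_{y_k}$, and $\E\tr\hat\rho_y\le q_y$. By \eqref{eq:approx}, \eqref{eq:irreg} and Lemma~\ref{lem:law},
\[
\E\sum_y\|\rho_y-\hat\rho_y\|_1\le C\varepsilon_0,\qquad\sum_{y:\ q_y>2p(y)}q_y\le2\sum_y|q_y-p(y)|\le C\varepsilon_0 .
\]
So we may replace $\rho_y$ by $\hat\rho_y$ and keep only those $y\in B_k$ with $q_y\le2p(y)$.

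All letters of a regular word have dimension at least $T^{-5}d_\mu\ge T^{-5}r$. Hence \eqref{eq:single} yields
\[
\E\tr\hat\rho_y^2=\frac1{r^2}\sum_{b,b'}\E|\langle\Gamma_{\phi_b}\hat g_y|\Gamma_{\phi_{b'}}\hat g_y\rangle|^2\le CT^{37}q_y^2/r .
\]
Let $\theta_y=(T^2d_{y_k})^{-1}$. Functional calculus gives $\hat\rho_y\le\theta_yP_{y_k}+\hat\rho_y^2/\theta_y$. The first term contributes
\[
\sum_y\theta_y\tr(R'_yP_{y_k})\le\sum_\nu\frac{\tr P_\nu}{T^2d_\nu}\le\frac1T .
\]
The second contributes at most $\sum_y\tr\hat\rho_y^2/\theta_y$, summed over the retained $y$. For these, $q_yd_{y_k}/r\le2\ee^{-\Delta}$. The expectation of this sum is therefore at most $CT^{39}\ee^{-\Delta}\sum_yq_y\le CT^{-3}$. \qed

\subsection{Proof of Theorem \ref{thm:branching}}
We use the record projections $R_x$ and abbreviate $\delta:=\varepsilon+\bP(\Xi<\Delta)$. The vector $\tilde g:=\sum_x\tilde g_x\in\mathcal G$ is a restriction of the unit vector $F_{t_L}$. By \eqref{eq:goodmass}, $\|F_{t_L}-\tilde g\|^2\le C\delta$. Lemma~\ref{lem:inter} and \eqref{eq:polar} with $f=\tilde g$ give
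\[
\E\sum_x\|R_x\psi_{t_L}-\Theta_x\|^2\le\E\Bigl\|\psi_{t_L}-\sum_y\Theta_y\Bigr\|^2\le C\delta .
\]
Also $\E\sum_x\|\Psi_x-\Theta_x\|^2\le C\delta$, by \eqref{eq:Theta} for $x\in\mathsf G$ and by Theorem~\ref{thm:classical} for $x\notin\mathsf G$. This proves (i).

For (ii), take $\mathcal V=\C\psi_0$. The matrix $\mathfrak D$ is the reduced density matrix on the second factor of $\Psi:=\sum_x\Psi_x\otimes e_x$. The vector $\Psi':=\sum_xR_x\psi_{t_L}\otimes e_x$ has norm at most one and a diagonal reduced density matrix. Partial traces and the map $\diag$ are contractions in trace norm. Thus $\|\mathfrak D-\diag\mathfrak D\|_1\le4\|\Psi-\Psi'\|$, and the upper bound follows from (i).

For the lower bound we use two standard facts \cite[Section~3.2]{Wat}. The fidelity $\mathsf F$ of two density matrices is the maximal overlap of a fixed purification of the first with a purification of the second, in a sufficiently large space (Uhlmann). Half their trace distance is at least $1-\mathsf F$ (Fuchs--van de Graaf). Every purification of $\diag\mathfrak D$ has the form $\sum_x\sqrt{\mathfrak D_{xx}}\,\omega_x\otimes e_x$ with orthonormal $\omega_x$ in a space containing $\Hilbert$. By Cauchy--Schwarz, its squared overlap with $\Psi$ is at most $\sum_x|\langle\omega_x|\Psi_x\rangle|^2$. This is at most $\Prec$, because the compressions of $|\omega_x\rangle\langle\omega_x|$ to $\Hilbert$ are admitted in \eqref{eq:Prec}. Hence $\frac12\|\mathfrak D-\diag\mathfrak D\|_1\ge1-\sqrt{\Prec}$. Theorem~\ref{thm:records} and Jensen's inequality finish the proof. \qed

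\section{Entropy increase: Proof of Theorem \ref{thm:second}}\label{sec:second}

Given $E$, the transition matrices of $(X_t)$ are reversible with respect to $(d_\nu)$. By \eqref{eq:rev}, the entropy drops by more than $\sigma$ between two given times with probability at most $K\ee^{-\sigma}$. A union bound and Theorem~\ref{thm:classical} prove (i).

For (ii), we first compute the current in $\Fock$. Let $\pi_n\in\R^K$ be the law of $Y_n$, let $j_n=2\IM(\overline{\alpha_{n+1}}\alpha_n)$, and put $a=\sum_{n\ge0}j_n\pi_n$. By \eqref{eq:free},
\[
\widehat{\mathcal J}_{\nu\nu'}(t):=2\IM\langle F_t|\widehat P_\nu\widehat H\widehat P_{\nu'}|F_t\rangle=a_{\nu'}Q_{\nu'\nu}-a_\nu Q_{\nu\nu'} .
\]
We have $\|a\|_1\le\sum_n|j_n|\le2$ and $\|\pi_{n+1}-\pi_n\|_1\le2\lambda$. So replacing $j_n$ by $(j_n+j_{n-1})/2$ changes $a$ by at most $2\lambda$ in $\ell^1$. By \eqref{eq:alpha},
\[
\frac{j_n+j_{n-1}}2=\IM\bigl(\overline{\alpha_n}(\alpha_{n-1}-\alpha_{n+1})\bigr)=\frac nt|\alpha_n|^2-\frac2t\RE(\overline{\alpha_n}\,b_{n+2}).
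\]
The first term is nonnegative, whence $\|a^-\|_1\le2\lambda+2\min\{1,1/t\}$. If $d_\nu\le\ee^{-\sigma}d_{\nu'}$, then $Q_{\nu'\nu}\le\lambda\ee^{-\sigma}$ by \eqref{eq:Q}. Summing over these pairs gives
\[
\sum\widehat{\mathcal J}_{\nu\nu'}(t)^+\le2K\lambda\ee^{-\sigma}+\lambda\|a^-\|_1 .
\]
Integration in time yields the asserted bound for $\widehat{\mathcal J}$.

To pass to $H$, we use Lata\l a's inequality \cite{Lat}. A matrix $B$ with independent centered entries satisfies
\[
\E\|B\|\le C\Bigl(\max_i\Bigl(\sum_j\E|B_{ij}|^2\Bigr)^{1/2}+\max_j\Bigl(\sum_i\E|B_{ij}|^2\Bigr)^{1/2}+\Bigl(\sum_{i,j}\E|B_{ij}|^4\Bigr)^{1/4}\Bigr).
\]
Thus $\E\|P_\nu HP_{\nu'}\|\le C$ for $\nu\ne\nu'$. The event $\mathcal A$ that all these norms are at most $T^3$ has probability at least $1-C/T$.

Let $F'$ be the restriction of $F_t$ to words of length less than $M$, and write $\psi_t=\Gamma F'+\vartheta$ with $\Gamma=\Gamma_{\psi_0}$. Lemma~\ref{lem:inter} and \eqref{eq:tail} give
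\[
\E\|\vartheta\|^2\le CT^{-36},\qquad\E\|HP_\nu\Gamma F'-\Gamma\widehat H\widehat P_\nu F'\|^2\le CT^{-38}.
\]
Expand $\langle\psi_t|P_\nu HP_{\nu'}|\psi_t\rangle$ into four terms. We treat the term without $\vartheta$ by \eqref{eq:JL}. In the two mixed terms we let $H$ act on the factor containing $\Gamma F'$ and use Cauchy--Schwarz. On $\mathcal A$, the last term is at most $T^3\|\vartheta\|^2$. Altogether,
\[
\E\bigl[\mathbf 1_{\mathcal A}|\mathcal J_{\nu\nu'}(t)-\widehat{\mathcal J}_{\nu\nu'}(t)|\bigr]\le CT^{-4},\qquad\nu\ne\nu',\quad t\le T .
\]
After summing over the pairs and integrating over $[0,T]$, the expected error on $\mathcal A$ is at most $C/T$. Markov's inequality completes the proof. \qed

\appendix

\section{Additional proofs}\label{app}

\subsection{Proof of Lemma \ref{lem:law}}
By unitarity, $\langle f_x(t)|f_x(t+s)\rangle$ does not depend on $t\ge t_L$. By Lemma~\ref{lem:word} we may therefore replace $\langle g_x(t_L)|g_x(t_L+s)\rangle$, at a total cost $C\varepsilon_0$, by the limit as $t\to\infty$ of
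\begin{equation}\label{eq:gg}
\langle g_x(t)|g_x(t+s)\rangle=\sum_{n\ge0}\overline{\alpha_n(t)}\alpha_n(t+s)\,\bP\bigl(Y_{\lfloor nt_k/t\rfloor}=Y_{\lfloor nt_k/(t+s)\rfloor}=x_k\ \forall k\bigr).
\end{equation}
Consider the complex measures $\mathfrak m_{t,s}=\sum_{n\ge0}\overline{\alpha_n(t)}\alpha_n(t+s)\delta_{(n+1)/t}$. Parseval's identity for the odd sequence $(b_{m-1}-b_{m+1})_{m\in\mathbb Z}$ gives
\[
\int\cos(yu)\,\mathfrak m_{t,s}(\dd u)=\frac1\pi\int_{-\pi}^\pi\sin\theta\,\sin\Bigl(\theta+\frac yt\Bigr)\,\ee^{2\ii t(\cos(\theta+y/t)-\cos\theta)-2\ii s\cos\theta}\,\dd\theta .
\]
As $t\to\infty$ this converges to $\bE[\cos(yv)\ee^{-\ii sE}]$, by the substitution $E=2\cos\theta$. For $s=0$, L\'evy's continuity theorem shows that $\mathfrak m_{t,0}$ converges weakly to the law of $v$, which has no atoms. For general $s$ we have $|\mathfrak m_{t,s}|(B)\le\mathfrak m_{t,0}(B)^{1/2}$ for every Borel set $B$. So these measures are tight, converge weakly to $\bE[\ee^{-\ii sE}\mathbf 1(v\in\cdot)]$, and asymptotically give little mass to small neighborhoods of the locally finite set $\{m/t_k:m\in\mathbb Z,\,k\in[L]\}$. Consequently \eqref{eq:gg} converges to
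\[
\bE\bigl[\ee^{-\ii sE}\mathbf 1(Y_{\lfloor vt_k\rfloor}=x_k\ \forall k)\bigr].
\]
Finally, realize $X_t$ as $Y_{\mathsf N(vt)}$, where $\mathsf N$ is an independent Poisson process of rate one. By \eqref{eq:lazy}, the probability that $X_{t_k}\ne Y_{\lfloor vt_k\rfloor}$ for some $k$ is at most $L\lambda(\sqrt{2t_L}+1)\le C\varepsilon_0$. \qed

\subsection{Proof of Corollary \ref{cor}}
Take $T=(\log N)^{14}$. Then $\varepsilon\to0$ and $\Delta=o(\log N)$. By \eqref{eq:Q} and irreducibility, the ratios $d_\nu/N$ are fixed, so $\Xi=\log N+\log p(X)+O(1)$.

Let $p^E$ be the conditional law of $X$ given $E$. It is the law of a Markov chain whose transition matrix is positive and independent of $N$. The ergodic theorem gives $-L^{-1}\log p^E(X)\to\mathfrak h(E)$. We have $\bP(p(X)>Lp^E(X))\le1/L$. Conversely, the transition matrix is continuous in $E$, so for every $\delta>0$ there is $c=c(E,\delta)>0$ with $p(x)\ge c\,\ee^{-\delta L}p^E(x)$ for all $x$. Hence $\Xi/\log N\to1-\ell\,\mathfrak h(E)$ in probability.

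As a function of $v>0$, the entropy rate is real analytic and positive, and it tends to zero as $v\downarrow0$. It is therefore not constant, and $\bP(\ell\,\mathfrak h(E)=1)=0$. The claim follows from Theorem~\ref{thm:records}. \qed

\end{document}
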